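# Subgame-perfect Equilibria in Pushdown and One-counter Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the complexity of the constrained existence problem for subgame-perfect equilibria in multiplayer games on pushdown and one-counter graphs. For parity objectives, the problem is 2EXPTIME-complete on pushdown graphs and EXPSPACE-complete on one-counter graphs, and hardness holds already for Büchi objectives. For Nash equilibria, it is EXPTIME-complete and PSPACE-complete, respectively. The two notions, which have the same complexity on finite graphs, are thus separated by an exponential. Finally, we show that one counter makes the subgame-perfect problem undecidable for quantitative reachability with three players, and for mean-payoff objectives with four.

## 1 Introduction

A Nash equilibrium (NE) is a strategy profile that no player can profitably leave alone. In a sequential game, an NE may rest on a punishment that the punishers would not want to carry out. A subgame-perfect equilibrium (SPE) excludes this by requiring an NE after every history. The basic algorithmic question for either notion is *constrained existence*: is there an equilibrium whose payoffs lie between given thresholds?

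On finite graphs, that question is well understood. For parity objectives, it is NP-complete for NEs [21] and for SPEs [2]. For SPEs, it is PSPACE-complete with quantitative reachability objectives [5] and NP-complete with mean-payoff objectives [3].

Finite graphs cannot model recursion or an unbounded shared resource. The standard models for those features are pushdown and one-counter graphs, on which two-player zero-sum parity games are solved [22, 19]. To our knowledge, the complexity of SPEs on those graphs was unknown. We settle it for the three classes of objectives above.

**Contributions.** First, we reduce SPEs in a parity game to one zero-sum parity game that uses the same stack and exponentially many control states (Theorem 1). This gives the upper bounds (Theorem 2). It also shows that SPE plays are characterized by a regular labelling of the configurations.

Our main result is that this exponential cannot be avoided (Theorem 3). Along an equilibrium play, the set of winners is constant, and it can be tested: a player who passes up an immediate win must belong to it. That set therefore acts as a register with exponentially many values, and we use it to pop an exponential number of symbols. In an SPE, each deviation leads to a new equilibrium, hence to a fresh register. Such jumps can then be nested without bound, which is enough to simulate exponential space. In an NE, the players need not be rational after a deviation, so the jumps cannot be nested.

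Finally, with quantitative objectives, the SPE payoffs at counter value $k$ can encode the $k$-th configuration of a Minsky machine. This yields undecidability (Theorems 4 and 5). For quantitative reachability, NEs with bounded costs remain decidable (Proposition 2).

**Related works.** In [20], Ummels proves that SPEs exist for Borel objectives on arbitrary graphs, and gives algorithms for finite graphs. In [21], he uses one player per literal to prove NP-hardness for NEs. Our register builds on that idea. Its values are residues modulo small primes, an encoding familiar from one-counter lower bounds [14].

Games between a Prover and a Challenger are used to characterize SPEs by Meunier [16] and by Flesch and Predtetchinski [13]. In [1], Brice, Raskin and van den Bogaard describe SPE plays by *requirements*, and let Prover propose plays edge by edge. In [7], Bruyère et al. use such games for $\omega$-regular objectives on finite graphs. Section 3 adapts those techniques to infinite graphs.

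In [11], Chen, Song and Wu study fragments of strategy logic on pushdown games. In [12], Condurache et al. study NEs with a shared resource. Neither work considers SPEs. In [4], SPEs are shown undecidable in energy games, where each player has her own counter. Our games have a single counter. Zero-sum mean-payoff games are already undecidable on pushdown graphs [10], so the content of Theorem 5 is the one-counter case.

**Structure of the paper.** Section 2 gives the background. Section 3 establishes the upper bounds for parity objectives, and Section 4 the lower bounds. Section 5 treats quantitative objectives, and Section 6 collects the results. The proofs are in the appendices.

## 2 Background

**Definition 1 (Game).** A *game* consists of a finite set $\Pi$ of players, a possibly infinite directed graph, and a payoff function on infinite paths for each player. Every vertex is *controlled* by one player and has a finite nonzero number of successors. Infinite paths are *plays*, and finite paths are *histories*.

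A *strategy* of player $i$ picks a successor after each history that ends in a vertex she controls. A profile $\bar\sigma$ of strategies induces, after each history $h$, a play $\langle\bar\sigma\rangle_h$ from the last vertex of $h$.

**Definition 2 (Equilibria).** A profile from a vertex $v$ is an *NE* if no player can increase her payoff by changing her own strategy. It is an *SPE* if the same holds after every history from $v$. An *NE play* or *SPE play* is the play that such a profile induces from $v$.

**Definition 3 (Pushdown game).** A *pushdown game* has a finite set $Q$ of control states, each controlled by a player, and a finite stack alphabet $\Gamma$. Its vertices are the *configurations* $(q,w)\in Q\times\Gamma^*$, with the top of the stack on the right. Its edges are given by finitely many rules. A rule reads the state and the top symbol (or the fact that the stack is empty), changes the state, and pushes one symbol, pops one, or leaves the stack unchanged. The game is a *one-counter game* if $|\Gamma|=1$.

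A *sink* is a state whose only rules loop on it without changing the stack. Payoffs depend only on the sequence of states, in one of three ways.

- *Parity.* Each player $i$ has priorities $\kappa_i:Q\to\{0,\dots,d-1\}$, where $d$ is even and, without loss of generality, $d=O(|Q|)$. She *wins*, with payoff $1$, if the least priority seen infinitely often is even. Otherwise her payoff is $0$. Büchi and co-Büchi objectives are special cases.
- *Quantitative reachability.* Each player has target states. She minimizes her *cost*, the number of steps before a target is first visited, which is $\infty$ if none is.
- *Mean-payoff.* Each player has rational weights on the states. Her payoff is the limit inferior of the average weight.

**Definition 4 (Constrained existence).** Given a game, an initial configuration $(q_0,\varepsilon)$, and lower and upper thresholds for each player, the *SPE problem* asks whether some SPE play from that configuration meets the thresholds. The *NE problem* is defined likewise.

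We use the following known results.

**Proposition 1.**
1. In a parity game, there is an SPE from every vertex [20].
2. Two-player zero-sum parity games are determined. Their winner can be decided in EXPTIME for pushdown games [22], and in PSPACE for one-counter games [19]. Both bounds are tight, already when the objective is to reach a sink [22, 15].
3. In a zero-sum pushdown parity game, the stacks with which a player wins from a given state form an effectively regular language [8, 18].

Most of our constructions are analyzed one move at a time.

**Lemma 1 (App. A).** *Consider a parity game, a mean-payoff game, or a quantitative reachability game whose targets are sinks. Let player $i$ control $v$. A profile from $v$ is an SPE if and only if it induces an SPE from every successor of $v$, and player $i$ moves to a successor whose induced play is best for her.*

In particular, any choice of SPEs from the successors of $v$ extends to an SPE from $v$.

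## 3 Requirements and announcements

In this section, all games are parity games.

### 3.1 Requirement

**Definition 5 (SPE requirement).** We set $\lambda^*(v)=1$ if the player controlling $v$ wins every SPE play from $v$, and $\lambda^*(v)=0$ otherwise. A play $\rho$ is *$\lambda^*$-consistent* if it is won by every player who controls some $\rho_k$ with $\lambda^*(\rho_k)=1$.

The following lemma is a version, for infinite graphs, of the characterization in [1].

**Lemma 2 (App. B).** *For a play $\rho$, the following are equivalent:*
1. *$\rho$ is an SPE play;*
2. *$\rho$ is $\lambda^*$-consistent;*
3. *whenever the player $i$ controlling $\rho_k$ loses $\rho$, every successor $u\neq\rho_{k+1}$ of $\rho_k$ is the start of an SPE play lost by $i$.*

### 3.2 Announcement game

The *limit vector* of a play $\rho$ is $(\liminf_k\kappa_i(\rho_k))_{i\in\Pi}$. In the next game, Prover announces a limit vector and builds a play, while Challenger makes the players deviate. We write $\Pi=\{1,\dots,|\Pi|\}$.

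**Definition 6 (Announcement game).** A position is a tuple $(v,\bar m,t,i,c)$. Here $v$ is a vertex, $\bar m\in\{0,\dots,d-1\}^\Pi$ is the *announcement*, and $t\in\Pi$ is a pointer. The player $i$ is the last one who deviated, and $c$ is her least priority since then.

Let $c'=\min(c,\kappa_i(v))$, and let $j$ be the player controlling $v$. In one round, Prover proposes a successor $v'$ of $v$, and Challenger has two options.

- *He accepts.* The round has priority $d+1$ if $\kappa_l(v)<m_l$ for some player $l$. Otherwise, it has priority $d+2$ if $\kappa_t(v)=m_t$, and $d+3$ if not. The next position is $(v',\bar m,t',i,c')$, where $t'$ is the cyclic successor of $t$ if the priority is $d+2$, and $t'=t$ otherwise.
- *He deviates* to a successor $u\ne v'$. The round has priority $c'+1$ if $j=i$ and $m_j$ is odd, and priority $0$ otherwise. Prover then picks a new announcement $\bar m'$, in which $m'_j$ must be odd if $m_j$ is odd. The next position is $(u,\bar m',1,j,d-1)$.

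Prover wins if the least priority that occurs infinitely often is even.

**Theorem 1 (App. C).** *There is an SPE play from $v$ with limit vector $\bar m$ if and only if Prover wins the announcement game from $(v,\bar m,1,1,d-1)$.*

### 3.3 Upper bounds

**Theorem 2 (App. D).** *For parity objectives, the SPE problem is in 2EXPTIME for pushdown games, and in EXPSPACE for one-counter games. The NE problem is in EXPTIME and in PSPACE, respectively, and so is the SPE problem with a fixed number of players. Moreover, for each state $q$, the language $\{w \mid \lambda^*(q,w)=1\}$ is effectively regular.*

## 4 Link between SPEs and exponential space

### 4.1 Ring machines

We reduce from machines that move in one direction around a circular tape, like the clockwise machines of [23]. At each step, such a machine reads the symbol it wrote $N$ steps earlier.

**Definition 7 (Ring machine).** A *ring machine* has a finite set $S$ of states, an initial state $s_0$, a set $F\subseteq S$, an alphabet $A$ with a blank $\square$, a finite set $D$ of choices, and a function $\delta:S\times A\times D^2\to S\times A$.

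Let $\Gamma=D^2$ and $N\geq2$. We write $w^{-k}$ for the word $w\in\Gamma^*$ without its last $k$ letters. We set $(s(\varepsilon),a(\varepsilon))=(s_0,\square)$ and, when $w$ ends with $\gamma$,
$$
(s(w),a(w))=\delta\big(s(w^{-1}),\,b(w),\,\gamma\big),\qquad
b(w)=\begin{cases}a(w^{-N})&\text{if }|w|\ge N,\\ \square&\text{otherwise.}\end{cases}
$$
The *ring game* starts from $w=\varepsilon$. In each round, Eve picks $e\in D$, Adam picks $u\in D$, and $(e,u)$ is appended to $w$. Eve wins if $s(w)\in F$ at some point.

From now on, $p_1,\dots,p_n$ are the first $n$ primes, and $N=p_1\cdots p_n\geq 2^n$.

**Lemma 3 (App. E).** *Given a ring machine and $n$ in unary, deciding whether Eve wins the ring game is 2EXPTIME-hard. It is EXPSPACE-hard when $|D|=1$.*

### 4.2 The simulating game

We build a pushdown game with stack alphabet $\Gamma$. Its players are Eve, Adam, and a *residue player* $(j,r)$ for each $j\le n$ and $r\in\mathbb Z/p_j\mathbb Z$. It has two sinks, $\mathsf{yes}$ and $\mathsf{no}$.

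We describe the game as a program. Eve makes all choices unless stated otherwise, and goes to $\mathsf{no}$ when she has no legal choice. Two instructions give the move to another player, without changing the stack.

- *Assert $X$:* Adam either goes to the state $X$ or proceeds to the next instruction.
- *Consult $(j,r)$:* the player $(j,r)$ either goes to $\mathsf{no}$ or proceeds to the next instruction.

We use two abbreviations, each occurrence of which has its own states.

- *Match:* for $j=1,\dots,n$, choose $r$, consult $(j,r)$, and assert $\mathsf{mod}_{j,r}$.
- *Differ:* choose $j$ and $r\ne r'$, consult $(j,r')$, and assert $\mathsf{mod}_{j,r}$.

The program has the following blocks, and begins in $\mathsf{start}$.

- $\mathsf{start}$: Either choose $s\in F$ and $a\in A$, and go to $\mathsf{val}_{s,a}$. Or choose $e\in D$, let Adam choose $u\in D$, push $(e,u)$, and go to $\mathsf{start}$.
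- $\mathsf{val}_{s,a}$: If the stack is empty, go to $\mathsf{yes}$ if $(s,a)=(s_0,\square)$, and to $\mathsf{no}$ if not. Otherwise, let $\gamma$ be the top symbol. Choose $s',a',b$ with $\delta(s',b,\gamma)=(s,a)$, assert $\mathsf{read}_b$, pop, and go to $\mathsf{val}_{s',a'}$.
- $\mathsf{read}_b$: Go to $\mathsf{jump}_b$. If $b=\square$, Eve may go to $\mathsf{low}$ instead.
- $\mathsf{mod}_{j,r}$: If the stack is empty, go to $\mathsf{yes}$ if $r=0$, and to $\mathsf{no}$ if not. Otherwise, pop and go to $\mathsf{mod}_{j,r-1}$.
- $\mathsf{low}$: If the stack is empty, go to $\mathsf{yes}$. Otherwise, choose $j$ and $r\neq0$, assert $\mathsf{mod}_{j,r}$, pop, and go to $\mathsf{low}$.
- $\mathsf{jump}_b$: Match, and go to $\mathsf{walk}_b$.
- $\mathsf{walk}_b$: If the stack is empty, go to $\mathsf{no}$. Otherwise pop, and choose between two branches. In the first, differ and go to $\mathsf{walk}_b$. In the second, match, choose $s$, assert $\mathsf{val}_{s,b}$, and go to $\mathsf{loop}$.
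- $\mathsf{loop}$: For $j=1,\dots,n$, choose $r$, assert $\mathsf{mod}_{j,r}$, and visit a state $\mathsf{mark}_{j,r}$. Then go to $\mathsf{loop}$.

The iterations over $j$ remember only the current $j$ and $r$. As $p_n=O(n\log n)$, the game has polynomial size. It is a one-counter game when $|D|=1$.

Let $L$ be the set of states of the block $\mathsf{loop}$. We give two versions of the objectives, and the proofs apply to both.

| Player | Büchi: visit infinitely often | co-Büchi: visit finitely often |
|---|---|---|
| Eve | $\{\mathsf{yes}\}\cup L$ | $\{\mathsf{start},\mathsf{no}\}$ |
| Adam | $\{\mathsf{start},\mathsf{no}\}$ | $\{\mathsf{yes}\}\cup L$ |
| $(j,r)$ | $\{\mathsf{no},\mathsf{mark}_{j,r}\}$ | $\{\mathsf{yes}\}\cup\{\mathsf{mark}_{j,r'}\mid r'\ne r\}$ |

A configuration is *true* if some SPE play from it is won by Eve. The central step is the following.

**Lemma 4 (App. F).** *The configuration $(\mathsf{jump}_b,w)$ is true if and only if $|w|\ge N$ and $(\mathsf{val}_{s,b},w^{-N})$ is true for some $s$.*

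**Example.** Let $n=2$, so $N=6$, and let the jump start at height $11$. The first match forces the players $(1,1)$ and $(2,2)$ to win the play. At heights $10$, $8$ and $6$, Eve can differ using the prime $2$. At heights $9$ and $7$, she can differ using the prime $3$. At none of these heights can she match. At height $5$, she can match but not differ, so the jump ends there.

**Theorem 3 (App. G).** *Deciding whether a given player wins some SPE play is 2EXPTIME-hard for pushdown games, and EXPSPACE-hard for one-counter games. This holds both for Büchi and for co-Büchi objectives.*

## 5 Quantitative objectives

For undecidability, it is convenient to use counter machines without control states.

**Definition 8 (Counter system).** A *counter system* of dimension $n$ is a function $f$ from subsets of $\{1,\dots,n\}$ to $\{-1,0,1\}^n$, such that $f_j(Z)\ge0$ for $j\in Z$. Its run is defined by
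$$z(0)=0,\qquad Z(k)=\{j\mid z_j(k)=0\},\qquad z(k+1)=z(k)+f(Z(k)).$$
The system *halts* if $z_1(k)>0$ for some $k$.

**Remark.** Halting is undecidable. To simulate a Minsky machine [17], use its two counters and one coordinate with values in $\{0,1\}$ for each non-initial state. The initial state is encoded by all those coordinates being zero, and coordinate $1$ stands for the final state.

### 5.1 Quantitative reachability

We build a game whose SPE plays, from counter value $k$, last $7k+1+2z_j(k)$ steps. A player who compares two such durations performs a zero test.

**Theorem 4 (App. H).** *The SPE problem is undecidable for one-counter quantitative reachability games with three players. This holds even if the only constraint is an upper bound on one player's cost.*

The undecidability is due to subgame perfection.

**Proposition 2 (App. I).** *In pushdown quantitative reachability games, the NE problem with upper bounds on the costs is decidable.*

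### 5.2 Mean-payoff

Here, the worst SPE payoffs at counter value $k+1$ are obtained from those at value $k$ by a monotone piecewise affine map. We choose that map so that those payoffs are $\pm2^{-z_j(k)}$.

**Theorem 5 (App. J).** *The SPE problem is undecidable for one-counter mean-payoff games with four players.*

## 6 Conclusion: the complexity of constrained existence

One lower bound is still missing. Consider a two-player game in which player 1 wants to reach a sink and player 2 wants to avoid it. Both objectives are Büchi and co-Büchi. The game has an SPE, and the winner of any NE has a winning strategy. So player 1 wins some NE, or some SPE, if and only if she has a winning strategy. Together with Proposition 1 and Theorems 2 and 3, this proves the following.

**Theorem 6.** *For Büchi, co-Büchi or parity objectives, the problems below are complete for the indicated classes.*

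| | One-counter | Pushdown |
|---|---|---|
| NE problem | PSPACE | EXPTIME |
| SPE problem, fixed number of players (at least two) | PSPACE | EXPTIME |
| SPE problem | EXPSPACE | 2EXPTIME |

By the hierarchy theorems, the SPE problem has no polynomial-time reduction to the NE problem on either class of games. For quantitative reachability and mean-payoff objectives, the SPE problem is undecidable on both classes. We do not know whether the numbers of players in Theorems 4 and 5 can be lowered.

## A Proof of Lemma 1

**Lemma 1.** *A profile from $v$ is an SPE if and only if it induces SPEs from the successors of $v$ and its first move is optimal.*

*Proof.* In the three classes of games, a history shifts the payoffs of its continuations by at most an additive constant, unless it has reached a sink, where nothing is left to choose. Hence the SPEs after a history ending in $u$ are the SPEs from $u$, and both conditions are necessary.

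Conversely, if they hold, only deviations from $v$ itself remain to be checked. A deviating player who arrives at a successor $u$ gets no more than in the induced play from $u$. If she does not control $v$, then $u$ is the prescribed successor. If she does, the prescribed successor is at least as good for her. ∎

## B Proof of Lemma 2

**Lemma 2.** *Conditions 1, 2 and 3 are equivalent.*

*Proof.*

*1 implies 2.* Every suffix of an SPE play is an SPE play with the same winners.

*2 implies 3.* If player $i$ controls $\rho_k$ and loses $\rho$, then $\lambda^*(\rho_k)=0$. So some SPE from $\rho_k$ is lost by $i$. By Lemma 1, the SPE that it induces from any successor is lost by $i$.

*3 implies 1.* Let the players follow $\rho$. If a player $i$ leaves $\rho$ for a vertex $u$, they switch to an SPE from $u$. That SPE is chosen to be lost by $i$ if $i$ loses $\rho$, and is arbitrary otherwise (Proposition 1).

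After a history that has left $\rho$, this profile is an NE. After a prefix of $\rho$, a winner of $\rho$ has nothing to gain. A loser who leaves $\rho$ enters an SPE that she loses, and in which she has no profitable deviation. ∎

## C Proof of Theorem 1

**Theorem 1.** *There is an SPE play from $v$ with limit vector $\bar m$ if and only if Prover wins from $(v,\bar m,1,1,d-1)$.*

*Proof.* Let $\eta$ be a play of the announcement game, and let $\rho$ be its sequence of vertices. We first describe when Prover wins $\eta$.

**(a)** *If $\eta$ has finitely many deviations, Prover wins if and only if the last announcement is the limit vector of $\rho$.*

She wins exactly when $d+1$ occurs finitely often and $d+2$ infinitely often. The first condition says that each player's priorities are eventually at least the announced one. Given the first, the second says that the pointer goes around forever, that is, each announced priority is seen infinitely often.

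**(b)** *If $\eta$ has infinitely many deviations, Prover loses if and only if, from some point on, all deviations are made by one player $i$ while $m_i$ is odd, and that player wins $\rho$.*

Deviations have priority at most $d$, so they alone determine the winner. Priority $0$ occurs finitely often exactly when, eventually, all deviations are made by one player $i$ while $m_i$ is odd. In that case, each late deviation has priority one plus the minimum of $\kappa_i$ since the previous deviation. The least priority occurring infinitely often is then $1+\liminf_k\kappa_i(\rho_k)$, which is odd if and only if $i$ wins $\rho$.

*From an SPE to a winning strategy.* Let $\bar\sigma$ be an SPE whose play has limit vector $\bar m$. After the history $h$, Prover proposes the move of $\bar\sigma$. After a deviation that produces the history $h$, she announces the limit vector of $\langle\bar\sigma\rangle_h$. These announcements are legal by Lemma 1, and the current announcement is always the limit vector of $\langle\bar\sigma\rangle_h$.

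If there are finitely many deviations, Prover wins by (a). Suppose that, after some history $h$ at which $m_i$ is odd, only player $i$ deviates. Then $i$ loses $\langle\bar\sigma\rangle_h$, and the rest of $\rho$ results from a unilateral deviation of $i$. So $i$ loses $\rho$. By (b), Prover also wins the plays with infinitely many deviations.

*From a winning strategy to an SPE.* Fix a winning strategy for Prover. Each history $h$ from $v$ corresponds to a unique sequence of rounds compatible with it. Let $\bar m(h)$ be the announcement after those rounds, and let $\bar\sigma(h)$ be Prover's next proposal. By (a), the play $\langle\bar\sigma\rangle_h$ has limit vector $\bar m(h)$. In particular, the play from $v$ has limit vector $\bar m$.

Suppose that player $i$ loses $\langle\bar\sigma\rangle_h$, so that $m_i(h)$ is odd, and that she deviates unilaterally after $h$. In the corresponding play of the announcement game, all later deviations are hers, so $m_i$ stays odd. Since Prover wins that play, $i$ loses, by (a) or by (b). Hence $\bar\sigma$ is an SPE. ∎

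## D Proof of Theorem 2

**Theorem 2.** *The stated upper bounds hold, and $\lambda^*$ is regular.*

*Proof.*

*SPEs.* The announcement game of a pushdown game $G$ is a zero-sum pushdown parity game with the same stack alphabet. Its control states store the state of $G$, the tuple $(\bar m,t,i,c)$, the proposed rule and the priority of the round. The stack operation is performed when Challenger has made his choice, and auxiliary states have priority $d+3$.

This game has size $|G|^{O(1)}d^{O(|\Pi|)}$, which is exponential in general and polynomial when $|\Pi|$ is fixed. We solve it by Proposition 1, for each $\bar m$ whose parities meet the thresholds. Theorem 1 then gives the bounds.

*Regularity.* Let player $i$ control $q$. By Theorem 1, $\lambda^*(q,w)=0$ if and only if Prover wins from $((q,w),\bar m,1,1,d-1)$ for some $\bar m$ with $m_i$ odd. By Proposition 1, these $w$ form a finite union of effectively regular languages.

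*NEs.* As in [21], a play is an NE play if and only if none of its losers controls a vertex of the play from which she has a winning strategy against all the others. The condition is clearly necessary. It is sufficient because, by determinacy, the others can make such a player lose as soon as she deviates.

For a fixed $\bar m$, consider the following zero-sum game. Prover builds a play, which is evaluated with the pointer and the priorities $d+1,d+2,d+3$ of Definition 6. At a vertex controlled by a player $i$ with $m_i$ odd, Challenger may interrupt her. The zero-sum game of player $i$ is then played from that vertex, with Challenger as $i$ and Prover as all the others.

Prover wins if and only if there is an NE play with limit vector $\bar m$. This game has polynomial size and the same stack alphabet as $G$. Enumerating the vectors $\bar m$ gives the EXPTIME and PSPACE bounds. ∎

## E Proof of Lemma 3

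**Lemma 3.** *The ring game is 2EXPTIME-hard, and EXPSPACE-hard when $|D|=1$.*

*Proof.* Let $M$ be an alternating Turing machine that starts on a blank tape and uses at most $2^n$ cells. Its head moves at every step, and its transitions from each configuration are indexed by $D=\{0,1\}$. Acceptance for such machines is 2EXPTIME-hard [9]. For deterministic machines, where $|D|=1$, it is EXPSPACE-hard.

A ring machine maintains a queue of $N$ symbols, initially blank. At each step, it removes the front symbol and appends one. We index the cells of $M$ modulo $N\ge2^n$. When the head is at position $h$, the queue is $t_ht_{h+1}\dots t_{h+N-1}$.

In state $q$, the ring machine reads $t_h$ and selects a transition of $M$. On the letter $(e,u)$, it uses $e$ if $q$ is existential and $u$ if $q$ is universal. Suppose that the transition writes $t'$ and enters $q'$.

- For a right move, the machine appends $t'$ and enters $q'$.
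- For a left move, it appends a fresh marker $\#$ and enters the state $(q',t')$. In a state $(q',t)$, on reading $x\ne\#$, it appends $t$ and enters $(q',x)$, ignoring the players' choices. After $N-1$ such steps, the queue is $\#\,t'\,t_{h+1}\dots t_{h+N-2}$ and the state is $(q',t_{h-1})$. On reading $\#$ in a state $(q',t)$, the machine acts as it would on reading $t$ in state $q'$.

Let $F$ consist of the states whose component in $M$ is accepting. Then Eve wins the ring game if and only if $M$ accepts. ∎

## F Proof of Lemma 4

We start with some facts about the simulating game. Only the block $\mathsf{start}$ pushes, and a play that leaves it never returns. Outside that block, every cycle of control states contains a pop, except the two sinks and the cycles inside $L$. Every play therefore stays in the block $\mathsf{start}$, ends in a sink, or eventually stays in $L$. For both versions of the objectives, we obtain the following.

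- **(P1)** Eve wins and Adam loses if the play ends in $\mathsf{yes}$ or stays in $L$. Otherwise, Adam wins and Eve loses.
- **(P2)** All residue players win if the play ends in $\mathsf{no}$. None wins if it ends in $\mathsf{yes}$.
- **(P3)** If the play stays in $L$ and visits a single state $\mathsf{mark}_{j,r_j}$ for each $j$, then the residue players who win are exactly the $(j,r_j)$.

SPEs exist from all configurations. So Lemma 1 and (P1) give:

- **(P4)** A configuration of Eve is true if and only if some successor is true. A configuration of Adam is true if and only if all its successors are true.

The sink $\mathsf{yes}$ is true and the sink $\mathsf{no}$ is not. By (P4) and induction on $|w|$:

- **(P5)** $(\mathsf{mod}_{j,r},w)$ is true if and only if $|w|\equiv r\pmod{p_j}$.
- **(P6)** $(\mathsf{low},w)$ is true if and only if none of $1,\dots,|w|$ is divisible by all the $p_j$, that is, if and only if $|w|<N$.

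**Lemma 4.** *$(\mathsf{jump}_b,w)$ is true if and only if $|w|\ge N$ and $(\mathsf{val}_{s,b},w^{-N})$ is true for some $s$.*

*Proof.* Let $k=|w|$.

*The condition is sufficient.* Let $r_j=k\bmod p_j$. Consider the following play $\rho$, which proceeds to the next instruction at every assertion and consultation.

1. At height $k$, Eve matches with the residues $r_j$.
2. At each height $\ell$ with $k-N<\ell<k$, there is a $j$ with $\ell\not\equiv k\pmod{p_j}$. Eve differs with that $j$, with $r=\ell\bmod p_j$ and $r'=r_j$.
3. At height $k-N$, she matches with the residues $r_j$, asserts $\mathsf{val}_{s,b}$, and stays in $L$, always choosing the residues $r_j$.

By (P1) and (P3), Eve and all the consulted players win $\rho$. The only loser who controls a vertex of $\rho$ is Adam. Each of his alternatives is true, by (P5) or by hypothesis, and so starts an SPE play that he loses. By Lemma 2, $\rho$ is an SPE play.

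*The condition is necessary.* Let $\rho$ be an SPE play from $(\mathsf{jump}_b,w)$ that Eve wins. We make two observations.

- (i) Adam loses $\rho$. By Lemma 1, every configuration asserted along $\rho$ is therefore true.
- (ii) Every player consulted along $\rho$ wins $\rho$, since she could move to $\mathsf{no}$ and win.

The play begins with a consultation, before any assertion. By (ii) and (P2), it does not end in $\mathsf{yes}$. Since Eve wins, it eventually stays in $L$, at some height $k^*$. By (i) and (P5), the marks that it visits are the states $\mathsf{mark}_{j,\,k^*\bmod p_j}$. By (P3) and (ii), every player $(j,r)$ consulted along $\rho$ satisfies $r\equiv k^*\pmod{p_j}$.

All plays from a state $\mathsf{mod}_{j,r}$ end in a sink, so $\rho$ enters no such state. Nor does it enter $\mathsf{no}$. It therefore completes the match at height $k$ and differs at each height $\ell$ with $k'<\ell<k$, for some $k'<k$. It then completes a match at height $k'$ and reaches an assertion of some $\mathsf{val}_{s,b}$. (It may continue through either branch of that assertion.)

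By (i) and (P5), a match at height $\ell$ implies $\ell\equiv k^*\pmod{p_j}$ for all $j$, that is, $\ell\equiv k^*\pmod N$. Differing at height $\ell$ implies $\ell\not\equiv k^*\pmod N$. So $k'$ is the largest height below $k$ that is congruent to $k$ modulo $N$. Hence $k'=k-N\ge 0$, and $(\mathsf{val}_{s,b},w^{-N})$ is true by (i). ∎

## G Proof of Theorem 3

**Theorem 3.** *Deciding whether a given player wins some SPE play is 2EXPTIME-hard for pushdown games, and EXPSPACE-hard for one-counter games.*

*Proof.* By Lemma 3, it suffices to show that $(\mathsf{start},\varepsilon)$ is true if and only if Eve wins the ring game.

We first claim that $(\mathsf{val}_{s,a},w)$ is true if and only if $(s,a)=(s(w),a(w))$. This is clear for $w=\varepsilon$. Let $w$ end with $\gamma$, and assume the claim for shorter words. By Lemma 4, (P4) and (P6), the configuration $(\mathsf{read}_b,w)$ is true if and only if $b=b(w)$. By (P4), $(\mathsf{val}_{s,a},w)$ is then true if and only if $\delta(s(w^{-1}),b(w),\gamma)=(s,a)$, which proves the claim.

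Suppose that Eve wins the ring game. By König's lemma, she wins within a bounded number of rounds. If $s(w)\in F$, then $(\mathsf{start},w)$ is true by the claim and (P4). An induction on the number of remaining rounds, using (P4), shows that $(\mathsf{start},\varepsilon)$ is true.

Conversely, let $\bar\sigma$ be an SPE from $(\mathsf{start},\varepsilon)$ that Adam loses. Let Adam make arbitrary choices in the block $\mathsf{start}$ and follow $\bar\sigma$ elsewhere, while the others follow $\bar\sigma$. He still loses. So the play leaves the block for some $(\mathsf{val}_{s,a},w)$ with $s\in F$, and continues as an SPE play that he loses. That configuration is true, hence $s(w)=s\in F$. Eve's choices in $\bar\sigma$ thus form a winning strategy in the ring game. ∎

## H Proof of Theorem 4

**Theorem 4.** *The SPE problem is undecidable for one-counter quantitative reachability games with three players.*

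*Proof.* Let $f$ be a counter system of dimension $n$. We add a coordinate $0$, with $f_0=0$ and $z_0(k)=0$.

The players are the elements $c$ of $\mathbb Z/3\mathbb Z$. There are three sinks $t_0,t_1,t_2$, and the targets of player $c$ are $t_c$ and $t_{c+1}$. For $0\le j\le n$, $1\le l\le n$, $Z\subseteq\{1,\dots,n\}$ and $\beta\in\{\mathsf{zero},\mathsf{pos}\}$, we have the following states.

- $\mathsf{run}_{j,c}$ is controlled by player $c+2$. If the counter is $0$, it leads to $t_c$. Otherwise, the player picks $Z$ and moves to $\mathsf{check}_{j,c,Z}$, decrementing the counter.
- $\mathsf{check}_{j,c,Z}$ is controlled by player $c$. She may *continue* to $\mathsf{run}_{j,c}$, along a path of $6+2f_j(Z)$ edges. She may instead *challenge* a coordinate $l$ by moving to $\mathsf{test}_{l,c,\beta}$, where $\beta=\mathsf{zero}$ if $l\in Z$ and $\beta=\mathsf{pos}$ otherwise.
- $\mathsf{test}_{l,c,\beta}$ is controlled by player $c+1$. She moves to $\mathsf{run}_{l,c'}$ in one step, or to $\mathsf{run}_{0,c''}$ in two steps. Here $(c',c'')=(c+2,c+1)$ if $\beta=\mathsf{zero}$, and $(c',c'')=(c+1,c+2)$ if $\beta=\mathsf{pos}$.

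We prove by induction on $k$ that SPEs exist from all these states with counter value $k$, and that:

$(*)$ every SPE play from $(\mathsf{run}_{j,c},k)$ reaches $t_c$ after exactly $7k+1+2z_j(k)$ steps.

Each step of the induction uses Lemma 1, which also gives existence. Statement $(*)$ is clear for $k=0$. Assume it for $k$.

*Tests.* From $(\mathsf{test}_{l,c,\beta},k)$, both options end in a target of player $c+1$. They take $7k+2+2z_l(k)$ and $7k+3$ steps. So she takes the first if $z_l(k)=0$, and the second otherwise. The play ends within $7k+3$ steps. It ends in $t_{c+2}$ if $\beta$ describes $z_l(k)$ correctly, and in $t_{c+1}$ if not.

*Checks.* From $(\mathsf{check}_{j,c,Z},k)$, continuing leads to $t_c$ after $7k+7+2z_j(k)+2f_j(Z)\geq7k+5$ steps. Challenging a coordinate on which $Z$ and $Z(k)$ disagree leads to $t_{c+1}$ within $7k+4$ steps. Any other challenge leads to $t_{c+2}$, which is not a target of player $c$. So she continues if $Z=Z(k)$, and otherwise the play ends in $t_{c+1}$.

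*Runs.* From $(\mathsf{run}_{j,c},k+1)$, the sink $t_c$ is a target of player $c+2$, and $t_{c+1}$ is not. She therefore picks $Z(k)$. The play reaches $t_c$ after $7k+8+2z_j(k+1)$ steps, which is $(*)$ for $k+1$.

Finally, add an initial state controlled by player $0$. There she can increment the counter and stay, move to $t_2$, or move to $\mathsf{test}_{1,0,\mathsf{zero}}$. We ask for an SPE in which player $1$ has cost at most $1$. This means that the first move is to $t_2$, which gives player $0$ an infinite cost.

If $z_1(k)>0$ for some $k$, then in any SPE, player $0$ can reach her target $t_1$ by entering the test with counter value $k$. So no SPE begins with the move to $t_2$.

If the system does not halt, let player $0$ move to $t_2$ whenever she is in the initial state, and fix any SPEs from the tests. Those SPEs all end in $t_2$, so no deviation gives player $0$ a finite cost. The other players do not move in the initial state. This profile is an SPE that meets the constraint. ∎

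## I Proof of Proposition 2

**Proposition 2.** *In pushdown quantitative reachability games, the NE problem with upper bounds on the costs is decidable.*

*Proof.* Let $\mathrm{val}_i(v)\in\mathbb N\cup\{\infty\}$ be the least cost that player $i$ can guarantee from $v$ against all the others. As branching is finite, the attractor construction gives both sides positional optimal strategies. The value is computable: its finiteness is decidable by Proposition 1, and a finite value is found by searching to increasing depths.

Along a play $\rho$, the *deadlines* of player $i$ are her given bound and the numbers $k+\mathrm{val}_i(\rho_k)$, for the vertices $\rho_k$ that she controls. As in [6], $\rho$ is an NE play within the bounds if and only if each player's cost is at most all her deadlines. Indeed, a player can enforce $k+\mathrm{val}_i(\rho_k)$ by deviating at $\rho_k$, and the others can prevent such a deviation from achieving less.

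Explore the tree of histories. Stop a branch with *failure* when a deadline has been missed. Otherwise, stop it with *success* when every player with a finite deadline so far has visited a target.

A play without failure succeeds, at the latest, once all the players who ever visit a target have done so. By König's lemma, the exploration terminates. A successful history extends to a play that meets all deadlines, by letting each player follow her optimal strategy. So the answer is positive if and only if some branch succeeds. ∎

## J Proof of Theorem 5

**Theorem 5.** *The SPE problem is undecidable for one-counter mean-payoff games with four players.*

*Proof.* The players are $\mathsf{Sig}_c$ and $\mathsf{Fil}_c$, for $c\in\{0,1\}$. We write $\bar c=1-c$, and unspecified weights are $0$.

A configuration *carries $x\in[-1,1]$ on side $c$* if SPEs exist from it, all of them give $\mathsf{Fil}_{\bar c}$ the payoff $0$, and the least payoff they give to $\mathsf{Sig}_c$ is attained and equals $x$.

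*Constants, maxima and minima.* A sink with weight $x$ for $\mathsf{Sig}_c$ carries $x$ on side $c$. Suppose that all successors of $v$ carry values on side $c$. By Lemma 1, $v$ carries their maximum if $\mathsf{Sig}_c$ controls it. It carries their minimum if the indifferent player $\mathsf{Fil}_{\bar c}$ controls it.

*Gates.* Let $\varphi:[-1,1]\to[-1,1]$ be nondecreasing and left-continuous, with finitely many rational affine pieces. The closure of its graph is a finite union of segments $[P,P']$, with $P\le P'$ in both coordinates. Every point $(t,y)$ of that closure satisfies $y\ge\varphi(t)$.

We define a component $C$ controlled by $\mathsf{Fil}_{\bar c}$, in which the counter does not change. She picks a segment, then moves freely forever between two states with self-loops. Their weights for $(\mathsf{Sig}_{\bar c},\mathsf{Sig}_c)$ are $P$ and $P'$, and both have weight $2$ for $\mathsf{Fil}_c$.

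If the second state has lower frequency $\alpha$, the payoff pair is $(1-\alpha)P+\alpha P'$, because $P\le P'$. Every $\alpha\in[0,1]$ can occur. As $\mathsf{Fil}_{\bar c}$ always gets $0$, every profile in $C$ is an SPE. So the SPE payoff pairs in $C$ form the closure of the graph of $\varphi$.

Let $u$ carry $x$ on side $\bar c$. The *gate* for $\varphi$ with input $u$ has two further states, and is entered at $g$.

- At $g$, the player $\mathsf{Fil}_c$ moves to $g'$, or to a sink with weight $1$ for $\mathsf{Fil}_c$ and for $\mathsf{Sig}_c$.
- At $g'$, the player $\mathsf{Sig}_{\bar c}$ moves to $u$ or to $C$.

We claim that $g$ carries $\varphi(x)$ on side $c$. Consider an SPE from $g$, and apply Lemma 1.

- If $\mathsf{Sig}_{\bar c}$ would move to $u$, then $\mathsf{Fil}_c$ would get $0$ from $g'$. She therefore takes the sink, and $\mathsf{Sig}_c$ gets $1\ge\varphi(x)$.
- If $\mathsf{Sig}_{\bar c}$ would move to $C$, with payoff pair $(t,y)$, then $t\ge x$. The player $\mathsf{Fil}_c$ gets $2$ from $g'$ and moves there, and $\mathsf{Sig}_c$ gets $y\ge\varphi(t)\ge\varphi(x)$.

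In both cases, $\mathsf{Fil}_{\bar c}$ gets $0$. To attain $\varphi(x)$, choose an SPE from $u$ that gives $x$ to $\mathsf{Sig}_{\bar c}$, choose the pair $(x,\varphi(x))$ in $C$, and let $\mathsf{Sig}_{\bar c}$ move to $C$. This proves the claim.

*The simulation.* Let $f$ be a counter system, and put $x_j^\pm(k)=\pm2^{-z_j(k)}$. Let $h_e(x)=\max(-1,\min(1,2^{-e}x))$. Let $\theta_a(x)=1$ if $x>a$, and $\theta_a(x)=-1$ otherwise. These functions are admissible for gates, and
$$
x_j^\pm(k+1)=\min_Z\ \max\Big(h_{f_j(Z)}\big(x_j^\pm(k)\big),\ \max_{l\in Z}\theta_{-1}\big(x_l^-(k)\big),\ \max_{l\notin Z}\theta_{1/2}\big(x_l^+(k)\big)\Big).
$$
Indeed, if $Z\ne Z(k)$, one of the $\theta$ terms equals $1$. If $Z=Z(k)$, they all equal $-1$, and the first term is $x_j^\pm(k+1)$.

Create states $X^\pm_{j,c}$ controlled by $\mathsf{Fil}_{\bar c}$. If the counter is $0$, such a state leads to a sink carrying $\pm1$ on side $c$. Otherwise, $\mathsf{Fil}_{\bar c}$ decrements the counter and picks $Z$. Then $\mathsf{Sig}_c$ picks one term of the maximum above, and enters a gate for it whose input is the corresponding state $X^+_{l,\bar c}$ or $X^-_{l,\bar c}$. By induction on $k$, the configuration $(X^\pm_{j,c},k)$ carries $x^\pm_j(k)$ on side $c$.

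Finally, add an initial state controlled by $\mathsf{Sig}_0$, with weight $-1$ for her. There she can increment the counter and stay, or move to $X^-_{1,0}$. We ask for an SPE that gives her at most $-1$.

If $z_1(k)>0$ for some $k$, then in any SPE she can obtain at least $x_1^-(k)\geq-1/2$ by leaving with counter value $k$. So there is no such SPE.

If the system does not halt, fix from each $(X^-_{1,0},k)$ an SPE that gives her $-1$, and let her always leave the initial state at once. No deviation, including staying forever, gives her more than $-1$. The other players move only inside those SPEs. This profile is an SPE that meets the constraint. ∎
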